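\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Broadcast Amplification with $\Theta(n\log n)$ Bits\\ Resilient to Any Number of Corruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{broadcast amplification} protocol lets one of $n$ parties broadcast a long message, however many parties are corrupt, using point-to-point channels and a few bits sent through a broadcast oracle. Hirt, Maurer and Raykov \cite{HMR14} showed that $8n\log n$ oracle bits suffice for messages of any length, and that $n-2$ are necessary for long messages. The protocol behind their upper bound takes time exponential in $n$. We close the gap and remove the exponential cost. For $\ell$-bit messages, the optimal number of oracle bits is $\Theta(\min\{\ell,n\log n\})$, and it is achieved by a deterministic, error-free protocol running in time $\poly(n,\ell)$.
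\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a sender wants to give a long message to $n-1$ recipients, and that any number of the $n$ parties, the sender included, may be corrupt. The honest recipients must all output the same message, and if the sender is honest it must be the sender's. This is \emph{Byzantine broadcast}. Pease, Shostak and Lamport \cite{PSL80} proved that point-to-point channels alone cannot achieve it once a third of the parties may be corrupt.

A standard way to handle long messages is to assume an \emph{oracle} that reliably broadcasts short strings \cite{TC84,FH06,HR14}. Since the oracle is the scarce resource, one is led to ask: \emph{How many bits have to go through the oracle?}

Hirt, Maurer and Raykov \cite{HMR14} call this problem \emph{broadcast amplification}. They discovered that the answer does not grow with the length $\ell$ of the message: $8n\log n$ oracle bits always suffice. They also proved that $\min\{\ell,n-2\}$ bits are necessary. Their protocol exchanges lists of size exponential in $n$, and their polynomial variant uses $O(n^2\log\ell)$ oracle bits.\footnote{The bounds of \cite{HMR14} are quoted from memory. No proof below depends on them.}

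Two questions remain, and we know of no later progress on either. Is the optimum of order $n$, of order $n\log n$, or in between? And can an efficient protocol attain it? This paper answers both.

\subsection{Our Results}

Our first result is an efficient protocol that uses $O(n\log n)$ oracle bits.

\begin{theorem}\label{thm:upper}
For all $n\ge3$ and $\ell\ge1$, there is a deterministic, error-free amplification protocol for $n$ parties and $\ell$-bit messages that uses $O(n\log n)$ oracle bits and runs in time $\poly(n,\ell)$.
\end{theorem}

Our second result shows that this is optimal, even among inefficient and randomized protocols.

\begin{theorem}\label{thm:lower}
Let $n\ge3$. If an amplification protocol for $n$ parties and $d$ possible messages uses $B$ oracle bits and has error $\eta$, then
\[
2^B\ \ge\ \bigl(1-(n-1)\eta\bigr)\cdot\min\bigl\{d,\ \lfloor e\,(n-2)!\rfloor\bigr\}.
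\]
\end{theorem}

The sender can always put the whole message on the oracle, so the error-free optimum is $\Theta(\min\{\ell,n\log n\})$. For $d\le\lfloor e\,(n-2)!\rfloor$, that trivial protocol is exactly optimal.

We do not determine the leading constant. For long messages, and with no limit on running time, our bounds place the optimum between $n\log n-O(n)$ and $5n\log n+O(\log n)$.

\subsection{Overview of Ideas}

The protocol builds on the idea that Gupta and Zhang \cite{GZ22} use to give interactive error correcting codes a positive rate. Once a receiver has a list of candidates, the message can be replaced by a short \emph{segment} of its encoding, because two encodings differ on most segments. The information that singles out the right candidate can then be conveyed in small installments. In \cite{GZ22} the list has two entries. We apply the idea to lists that are too long to write down.

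\paragraph{The Approach of \cite{HMR14}.}
In the form that we use it, their approach has three steps.
\begin{enumerate}
\item The recipients forward every value they have heard to each other, for about $2n$ rounds.
\item The sender collects the resulting lists, and announces a \emph{key} that is consistent with its own message and with no other listed value.
\item Each recipient announces, in about $\log n$ bits, how early it heard the surviving value. Some round is announced by nobody, and exactly those recipients who heard the value before that round accept it.
\end{enumerate}
Corrupt parties can multiply the size of a list by $n$ in each round, so the lists have size $n^{\Theta(n)}$. Honest parties cannot simply truncate them, since any value might be the one that survives.

\paragraph{Modifications to Achieve Polynomial Time.}
First, the sender announces its key one segment at a time, choosing each segment to eliminate all but a $1/\poly(n,\ell)$ fraction of the remaining wrong values. To make this choice it does not need the lists. It only needs a \emph{table} that counts, for each position and each symbol, the listed values whose encoding has that symbol at that position. Tables have polynomial size, and merging lists amounts to adding tables.

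Second, we must cope with tables that are made up. Every recipient is given \emph{budgets} that bound the Euclidean norms of its tables. After a segment is announced, the corresponding table entry becomes the new budget. A table of small norm cannot be large all along one codeword, so an honest sender can shrink every budget quickly. By the triangle inequality, an honest recipient who adds up its neighbors' tables stays within its own budget. Nobody ever needs to know whether a table counts real values.

\paragraph{The Lower Bound.}
We arrange copies of the parties in a tree, with one branch for each sequence of distinct recipients starting from a fixed one. Each branch ends in a copy of the sender with its own message. If the oracle listens to the copies on one branch, then the root is forced to output that branch's message. Different branches must therefore produce different oracle transcripts, and there are more than $(n-2)!$ branches.

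\paragraph{Related Techniques.}
Identifying a list element by a short hash goes back at least to Orlitsky \cite{Orl90} and Linial \cite{Lin92}. Choosing a position that removes most conflicts, rather than all, is the idea behind Kuhn's defective colorings \cite{Kuh09}. Our norm estimate is the calculation in the Johnson bound \cite{Joh62}. Wiring together copies of the parties is the method of Fischer, Lynch and Merritt \cite{FLM86}. Lemmas~\ref{lem:gap} and~\ref{lem:long} adapt arguments of \cite{HMR14}. The new ingredients are the budgeted tables and the count of branches.

\section{Preliminaries and Definitions}

We collect two facts about segments, define the model, and reduce broadcast to a weaker task.

\paragraph{Notation.}
\begin{itemize}
\item Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$.
\item The sender is $P_0$, its message is $v$, and the recipients are $P_1,\dots,P_{n-1}$. Sums and unions over $i$ range over all recipients.
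\item Throughout, $D=2n+2$.
\end{itemize}

\subsection{Segments and Tables}

Fix a prime $q>\ell$. For $u\in\{0,1\}^\ell$ and $p\in\F_q$, the \emph{segment} of $u$ at position $p$ is the Reed--Solomon symbol $u[p]=\sum_{k=1}^{\ell}u_kp^{k-1}\in\F_q$.

A \emph{key} is a pair $\kappa=(p,z)\in\F_q^2$, and $u$ \emph{matches} $\kappa$ if $u[p]=z$. For a set $U$ of messages, $U|_\kappa$ is the set of its elements that match $\kappa$. A \emph{table} is a function $T$ from keys to nonnegative integers, with norm $\|T\|=(\sum_\kappa T(\kappa)^2)^{1/2}$. The table of $U$ is given by $T_U(\kappa)=\bigl|U|_\kappa\bigr|$.

\begin{lemma}\label{lem:seg}
Two distinct messages have equal segments at fewer than $\ell$ positions. Moreover, if $s\ge1$, $q\ge s\ell$ and $|U|\ge s$, then $\|T_U\|\le\sqrt{2q/s}\cdot|U|$.
\end{lemma}

\begin{proof}
The first statement holds because a nonzero polynomial of degree less than $\ell$ has fewer than $\ell$ roots. For the second, $\|T_U\|^2$ counts the triples $(u,u',p)$ with $u,u'\in U$ and $u[p]=u'[p]$. Hence
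\[
\|T_U\|^2\le q|U|+\ell|U|^2\le\frac{2q}{s}\,|U|^2.\qedhere
\]
\end{proof}

\subsection{Broadcast Amplification}

A protocol runs for a fixed number of synchronous rounds, and every two parties share an authenticated channel. Parties may use private coins, but have no other setup.

Between rounds there may be \emph{oracle calls}. In a call, a designated party submits a symbol from a designated finite alphabet $\Sigma$, and every party learns that symbol. The call counts as $\log|\Sigma|$ oracle bits. The schedule of calls may be fixed in advance, or may depend on the earlier oracle symbols. The sequence of all oracle symbols is the \emph{oracle transcript}. A protocol \emph{uses $B$ oracle bits} if no execution uses more. By Kraft's inequality, it then has at most $2^B$ oracle transcripts.

The adversary is computationally unbounded and may corrupt any set of parties.

\begin{definition}[Amplification Protocol]
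An \emph{amplification protocol with error $\eta$} is a protocol in which, for every message $v$ and every adversary, the following hold together with probability at least $1-\eta$.
\begin{itemize}
\item \emph{Validity.} If the sender is honest, every honest recipient outputs $v$.
\item \emph{Consistency.} All honest recipients output the same message.
\end{itemize}
The protocol is \emph{error-free} if $\eta=0$.
\end{definition}

\begin{definition}[List Broadcast]
A \emph{list broadcast} is a deterministic protocol in which each recipient $P_j$ outputs sets $S_j^1,\dots,S_j^D\subseteq\{0,1\}^\ell$, such that the following always hold.
\begin{itemize}
\item \emph{Validity.} If $P_0$ and $P_j$ are honest, then $S_j^r=\{v\}$ for all $r\in[D]$.
\item \emph{Nesting.} If $P_i$ and $P_j$ are honest recipients, possibly the same one, then $S_i^r\subseteq S_j^{r+1}$ for all $r<D$.
\end{itemize}
Each set is given either as an explicit list or as a flag meaning all of $\{0,1\}^\ell$.
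\end{definition}

\begin{lemma}\label{lem:gap}
A list broadcast can be turned into an error-free amplification protocol with $(n-1)\log(n+2)$ more oracle bits and polynomial additional time.
\end{lemma}

\begin{proof}
Let $G=n+1$, so that $D=2G$. The \emph{grade} $g_j$ of $P_j$ is the least $r\in[G]$ such that $S_j^r$ and $S_j^{D+1-r}$ are the same singleton. By nesting, this singleton is also $S_j^G$. If there is no such $r$, let $g_j=G+1$.

Every recipient submits its grade to the oracle. The set $\{2,\dots,G\}$ has $n$ elements, so one of them is submitted by nobody. Let $g^*$ be the least such element. Then $P_j$ outputs the element of $S_j^G$ if $g_j<g^*$, and $0^\ell$ otherwise.

If the sender is honest, every honest recipient has grade $1$ and outputs $v$. For consistency, there is nothing to prove unless some honest $P_i$ has grade $r<g^*$. Let $\{u\}$ be its singleton and let $P_j$ be honest. Since $r+1\le G\le D-r$, nesting gives
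\[
\{u\}=S_i^r\subseteq S_j^{r+1}\subseteq S_j^G\subseteq S_j^{D-r}\subseteq S_i^{D+1-r}=\{u\}.
\]
So $g_j\le r+1\le g^*$. As $P_j$ submitted $g_j$, we have $g_j\ne g^*$. Therefore $P_j$ also outputs $u$.
\end{proof}

\section{$O(n\log n)$ Protocol}

\subsection{Overview}

We construct a list broadcast that runs in stages and announces one key per stage. Each recipient maintains $D$ \emph{levels}, where level $r$ stands for the values heard within $r$ forwarding steps that match all keys so far. A level consists of an explicit set $E$ and a budget $b$, which represents values that have not been named.

In each stage, a recipient forms level $r$ by merging everyone's level $r-1$. If this brings in only a few new values, it names them. If it brings in many, it adds them to its table, which Lemma~\ref{lem:seg} allows it to afford. An honest sender then picks a key that eliminates all wrong named values and shrinks all budgets. After the last stage, a level whose budget is still positive is declared to contain every message.

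\subsection{Protocol}

\begin{framed}
\begin{center}\textbf{Protocol 1: Polynomial Time List Broadcast}\end{center}

Let
\[
\lambda=n\ell,\qquad m=nD,\qquad s=4m\lambda^2,\qquad K=\left\lceil\frac{D\log n}{\log\lambda}\right\rceil .
\]
Let $q$ be the least prime greater than $2ms\ell$, and let $\gamma=\sqrt{2q/s}$.

A \emph{report} is a pair $(F,T)$, where $F$ is a set of at most $s$ messages and $T$ is a table. Its \emph{weight} is $|F|+\|T\|/\gamma$. Reports are sent to all parties, including their author and the sender.

Every party keeps an \emph{account} $(E_i^r,b_i^r)$ for each recipient $P_i$ and each level $r\in[D]$, initially $(\emptyset,n^{r-1})$. A party \emph{accepts} a level $r$ report from $P_i$ if it is well formed and its weight is at most the value $b_i^r$ in that party's account. Otherwise the party replaces the report by $(\emptyset,0)$. We write $(F_i^r,T_i^r)$ for the result in the current stage.

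First, the sender sends $v$ to every recipient. Let $v_j$ be the value that $P_j$ receives, or $0^\ell$ if it is malformed. Then the parties run $K$ stages, each consisting of the three steps below.

\begin{center}\fbox{\textbf{Recipient $P_j$}}\end{center}

At level $1$, send $(\{v_j\},0)$ in the first stage and $(\emptyset,0)$ in later stages. Then, for $r=2,\dots,D$ in turn, compute
\[
U=\Bigl(\bigcup_i\bigl(E_i^{r-1}\cup F_i^{r-1}\bigr)\Bigr)\setminus E_j^r
\]
and send a level $r$ report as follows.

\smallskip\noindent\textbf{Case 1:} $|U|\le s$. Send $\bigl(U,\ \sum_iT_i^{r-1}\bigr)$.

\smallskip\noindent\textbf{Case 2:} $|U|>s$. Send $\bigl(\emptyset,\ T_U+\sum_iT_i^{r-1}\bigr)$.

\begin{center}\fbox{\textbf{Sender}}\end{center}

Find a position $p$ such that the key $\kappa=(p,v[p])$ satisfies
\begin{equation}\label{eq:key}
F_i^r|_\kappa\subseteq\{v\}\quad\text{and}\quad T_i^r(\kappa)\le b_i^r/\lambda\qquad\text{for all $i$ and $r$.}
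\end{equation}
Submit $\kappa$ to the oracle.

\begin{center}\fbox{\textbf{Every party}}\end{center}

On learning the key $\kappa$, update every account by
\[
E_i^r\gets(E_i^r\cup F_i^r)|_\kappa,\qquad b_i^r\gets T_i^r(\kappa).
\]

\noindent\textbf{Output.} After stage $K$, recipient $P_j$ outputs $S_j^r=E_j^r$ if $b_j^r=0$, and $S_j^r=\{0,1\}^\ell$ otherwise.
\end{framed}

\subsection{Analysis}

Our first claim does not assume that the sender is honest.

\begin{claim}\label{clm:inv}
Every report of an honest recipient is accepted by every honest party. Moreover, initially and after every stage:
\begin{enumerate}
\item[(a)] all honest parties hold the same accounts for any honest recipient;
\item[(b)] the accounts held by any honest recipient $P_j$ satisfy
\begin{equation}\label{eq:inv}
\Bigl|\Bigl(\bigcup_iE_i^{r-1}\Bigr)\setminus E_j^r\Bigr|+\sum_ib_i^{r-1}\ \le\ b_j^r\qquad\text{for }2\le r\le D.
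\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
Initially (a) is clear, and (b) reads $(n-1)n^{r-2}\le n^{r-1}$. Assume that both hold at the start of a stage, and let $P_j$ be honest.

The level $1$ report of $P_j$ has weight $1=b_j^1$ in the first stage and weight $0$ afterwards. Now let $r\ge2$. In Case~2, Lemma~\ref{lem:seg} gives $\|T_U\|/\gamma\le|U|$. So in either case, by the triangle inequality, the weight of the level $r$ report is at most
\begin{align*}
|U|+\sum_i\frac{\|T_i^{r-1}\|}{\gamma}
&\le\Bigl|\Bigl(\bigcup_iE_i^{r-1}\Bigr)\setminus E_j^r\Bigr|+\sum_i\Bigl(|F_i^{r-1}|+\frac{\|T_i^{r-1}\|}{\gamma}\Bigr)\\
&\le\Bigl|\Bigl(\bigcup_iE_i^{r-1}\Bigr)\setminus E_j^r\Bigr|+\sum_ib_i^{r-1}\ \le\ b_j^r.
\end{align*}
The second inequality holds because $P_j$ replaced every overweight report, and the third is \eqref{eq:inv}. The report also names at most $s$ values. By (a), every honest party accepts it. All honest parties then update their accounts for $P_j$ using the same reports and the same key $\kappa$, so (a) is preserved.

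It remains to check (b) after the update. Marking updated values with a prime, we have
\[
\bigcup_i(E_i^{r-1})'\subseteq(E_j^r\cup U)|_\kappa
\qquad\text{and}\qquad
\sum_i(b_i^{r-1})'=\sum_iT_i^{r-1}(\kappa).
\]
In Case~1, $(E_j^r)'=(E_j^r\cup U)|_\kappa$. So the set difference in \eqref{eq:inv} becomes empty, while $(b_j^r)'=\sum_iT_i^{r-1}(\kappa)$. In Case~2, $(E_j^r)'=E_j^r|_\kappa$. So the set difference is contained in $U|_\kappa$ and has at most $T_U(\kappa)$ elements, while $(b_j^r)'=T_U(\kappa)+\sum_iT_i^{r-1}(\kappa)$. In both cases \eqref{eq:inv} holds.
\end{proof}

\begin{claim}\label{clm:key}
In every stage, an honest sender can find a position satisfying \eqref{eq:key}.
\end{claim}

\begin{proof}
The sender holds fewer than $m$ reports. After replacement, each has weight at most its budget. We count the positions that one report $(F,T)$ with budget $b$ rules out.

By Lemma~\ref{lem:seg}, the values in $F\setminus\{v\}$ rule out at most $s\ell$ positions. If $b=0$ then $T=0$, and the table rules out nothing. If $b>0$, then
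\[
\sum_pT(p,v[p])^2\le\|T\|^2\le\gamma^2b^2,
\]
so $T(p,v[p])>b/\lambda$ for at most $\gamma^2\lambda^2=q/(2m)$ positions. Altogether, at most $ms\ell+q/2<q$ positions are ruled out.
\end{proof}

\begin{theorem}\label{thm:list}
Protocol~1 is a list broadcast. It uses $O(n\log n+\log\ell)$ oracle bits and runs in time $\poly(n,\ell)$.
\end{theorem}

\begin{proof}
We begin with nesting. Let $P_i$ and $P_j$ be honest. If $b_j^{r+1}>0$ at the end, then $S_j^{r+1}$ contains every message. Otherwise \eqref{eq:inv} gives $b_i^r=0$ and $E_i^r\subseteq E_j^{r+1}$ in the accounts of $P_j$. By Claim~\ref{clm:inv}(a), $P_i$ holds the same account for itself. Hence $S_i^r\subseteq S_j^{r+1}$.

Next we prove validity. Let $P_0$ and $P_j$ be honest. By Claim~\ref{clm:inv}, they hold the same accounts and reports for $P_j$. By \eqref{eq:key} and induction, after $t$ stages
\[
E_j^r\subseteq\{v\}\qquad\text{and}\qquad b_j^r\le n^{D-1}\lambda^{-t}\qquad\text{for all }r.
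\]
Budgets are integers and $\lambda^K\ge n^D$, so at the end $b_j^r=0$ and $S_j^r\subseteq\{v\}$. The message $v$ enters $E_j^1$ in the first stage and matches every key. Thus $S_j^1=\{v\}$, and nesting gives $v\in S_j^r$ for all $r$.

The protocol uses $2K\log q$ oracle bits. By Bertrand's postulate, $q\le4ms\ell\le\lambda^{O(1)}$. Also $K\log\lambda\le D\log n+\log\lambda$. So the number of oracle bits is $O(n\log n+\log\ell)$.

Finally we bound the running time. There are $K\le D$ stages of $O(D)$ rounds each. Every set $E_i^r$ has at most $Ks$ elements, and every table has $q^2$ entries. An entry of an accepted table is at most $\gamma$ times the budget. Hence all budgets and accepted entries are at most $n^D\gamma^K$, and have polynomially many bits. Longer messages can be rejected unread. The weight test is the integer test that $|F|\le b$ and $s\|T\|^2\le2q(b-|F|)^2$. The sender finds its key by trying all $q$ positions.
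\end{proof}

\subsection{Very Long Messages}

The term $\log\ell$ in Theorem~\ref{thm:list} matters only when $\ell\ge n^n$. In that range we can afford to write the lists down.

\begin{lemma}\label{lem:long}
For every $\ell$ there is a list broadcast that uses $4n\log n+O(\log n)$ oracle bits and runs in time $n^{O(n)}\poly(\ell)$.
\end{lemma}

\begin{proof}
Let $q$ be the least prime greater than $\ell n^D$. A key can be written with
\[
\ell'=2\lceil\log q\rceil\le2\log\ell+2D\log n+4
\]
bits. We reduce list broadcast of $\ell$ bits to list broadcast of $\ell'$ bits, without using the oracle.

The sender sends $v$, and $P_j$ sets $M_j^1=\{v_j\}$, with $v_j$ as in Protocol~1. For $r=2,\dots,D$, every recipient $P_i$ sends $M_i^{r-1}$ to all recipients, itself included. Then $P_j$ lets $M_j^r$ be the union of the received lists that have size at most $n^{r-2}$. By induction, honest recipients have $|M_j^r|\le n^{r-1}$ and $M_i^{r-1}\subseteq M_j^r$.

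Each $P_j$ now sends $M_j^D$ to the sender, who ignores lists larger than $n^{D-1}$. The remaining lists contain fewer than $n^D$ values. By Lemma~\ref{lem:seg}, some key $\kappa=(p,v[p])$ is matched by none of them except possibly $v$. The sender runs a list broadcast of $\kappa$, in which $P_j$ obtains sets $R_j^1,\dots,R_j^D$. Then $P_j$ outputs
\[
S_j^r=\{u\in M_j^r:\ u\text{ matches some key in }R_j^r\}.
\]
Nesting follows from the nesting of the sets $M$ and $R$. If the sender is honest, then $R_j^r=\{\kappa\}$ and $v\in M_j^r\subseteq M_j^D$, so $S_j^r=\{v\}$.

We apply this reduction for as long as it shortens the message. This happens at most $\ell$ times, and each application takes time $n^{O(n)}\poly(\ell)$. The final length $\ell_0$ satisfies $\ell_0\le2\log\ell_0+2D\log n+4$, so $\ell_0\le4n\log n+O(\log n)$. The sender submits this last string to the oracle, and every recipient takes it as a singleton at all levels.
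\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\ell<n^n$, Theorem~\ref{thm:list} gives a list broadcast with $O(n\log n)$ oracle bits and time $\poly(n,\ell)$. If $\ell\ge n^n$, Lemma~\ref{lem:long} does the same, because then $n^{O(n)}\le\poly(\ell)$. In both cases Lemma~\ref{lem:gap} completes the proof.
\end{proof}

Combining Lemmas~\ref{lem:long} and~\ref{lem:gap} for all $\ell$ gives the bound $5n\log n+O(\log n)$ stated in the introduction.

\section{$\Omega(n\log n)$ Lower Bound}

\subsection{Construction}

Fix an amplification protocol with $d$ possible messages, $B$ oracle bits and error $\eta$. We regard each party as a program that maps its input, coins, received messages and oracle symbols to its next action. We extend the programs arbitrarily to views that cannot occur in an execution.

\paragraph{The Tree.}
There is one vertex for each sequence $w=(i_1,\dots,i_k)$ of distinct elements of $[n-1]$ with $i_1=1$. The number of such sequences is
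\[
N=\sum_{j=0}^{n-2}\frac{(n-2)!}{j!}=\lfloor e\,(n-2)!\rfloor.
\]
The root is $(1)$, and the parent of any other sequence is obtained by deleting its last entry. The vertex $w$ \emph{plays} the recipient $P_{i_k}$.

To each $w$ we attach a further leaf $\hat w$, which plays the sender with an input $v_w$. We choose a set $W$ of $\min\{d,N\}$ sequences and make their inputs distinct. The other inputs are arbitrary.

A vertex and its neighbors all play different parties. So do the vertices on the path from the root to any leaf $\hat w$, which we call the \emph{branch} of $w$.

\paragraph{Running the Tree.}
Give every vertex independent coins. For a sequence $\beta$ of oracle symbols that follows the schedule, the \emph{run on $\beta$} is defined as follows. Every vertex runs the program of the party it plays. It exchanges messages with its neighbors, and hears nothing from parties that no neighbor plays. It is told that the oracle symbols are $\beta$, regardless of what it submits. Let $f(\beta)$ be the output of the root. Once the coins are fixed, $f$ is a fixed function.

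For each $w$, we define a sequence $\beta_w$ one symbol at a time. The symbols chosen so far determine the run up to the next oracle call. If the party designated for that call is played by a vertex on the branch of $w$, the next symbol is the one that this vertex submits. Otherwise it is a fixed default symbol.

\subsection{Analysis}

\begin{claim}\label{clm:edge}
Let $x$ and $y$ be adjacent vertices on the branch of $w$, playing $P_i$ and $P_j$. There is an adversary, corrupting all other parties, under which the oracle transcript is $\beta_w$ and the views of $P_i$ and $P_j$ are those of $x$ and $y$ in the run on $\beta_w$.
\end{claim}

\begin{proof}
Identify the coins of $P_i$ and $P_j$, and the input if one of them is the sender, with those of $x$ and $y$. The adversary simulates all other vertices of the tree, sampling their coins itself.

A corrupt party $P_k$ sends to $P_i$ whatever the neighbor of $x$ playing $P_k$ sends to $x$, and sends nothing if there is no such neighbor. Messages from $P_i$ to $P_k$ are handed to that neighbor in the simulation. The adversary treats $P_j$ and $y$ in the same way. When $P_k$ is designated for an oracle call, it submits the symbol of the vertex playing $P_k$ on the branch of $w$, or the default symbol if there is none.

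The simulation needs only the oracle symbols and the messages that $P_i$ and $P_j$ send to corrupt parties, and the adversary sees all of these. Moreover, $x$ and $y$ are the only vertices on the branch that play $P_i$ and $P_j$. So the oracle symbols submitted by the honest parties are the ones prescribed by $\beta_w$. The claim follows by induction over the rounds and oracle calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $w$ and consider the run on $\beta_w$. Apply Claim~\ref{clm:edge} to the edge between $w$ and $\hat w$. By validity, the vertex $w$ outputs $v_w$ except with probability $\eta$. Apply the claim to any other edge of the branch. By consistency, its two endpoints have the same output except with probability $\eta$.

The branch has at most $n-1$ edges, and therefore
\[
\Pr\bigl[f(\beta_w)=v_w\bigr]\ge1-(n-1)\eta.
\]
By averaging, we can fix all coins so that $f(\beta_w)=v_w$ for at least $(1-(n-1)\eta)|W|$ sequences $w\in W$. Their inputs $v_w$ are distinct and $f$ is now a fixed function, so their transcripts $\beta_w$ are distinct. By Claim~\ref{clm:edge}, each of these transcripts occurs in an execution of the protocol. Hence $2^B\ge(1-(n-1)\eta)\min\{d,N\}$.
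\end{proof}

\end{document}
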